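\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\B{{\mathbb B}}
\def\ep{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\sd}{sd}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp inradius bounds for short billiard trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Irie proved that a compact Riemannian $n$-manifold with boundary and inradius $r$ carries a periodic billiard trajectory of length at most $2(n+1)r$. We improve this bound in every dimension $n\ge2$ when the sectional curvature is nonnegative, in particular for all smooth domains in $\R^n$. The optimal constant is $3\sqrt3$ for $n=2$, $8\sqrt6/3$ for $n=3$, and $(\sqrt2+o(1))n$ as $n\to\infty$. Without the curvature assumption, we show that Irie's constant is optimal in every dimension. We also treat brake trajectories, geodesic loops and convex bodies.
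\end{abstract}

\maketitle

\section{Introduction and results}

We first fix the terminology, and then state the results together with the places where they are proved.

\subsection{Billiard trajectories and inradius}
Throughout, $Q$ is a compact, connected Riemannian manifold with nonempty smooth boundary. We set $d(y):=\dist(y,\partial Q)$. The \emph{inradius} of $Q$ is $r(Q):=\max d$.

We use the definitions of \cite{Ir3}. A \emph{periodic billiard trajectory} is a nonconstant closed curve $\gamma$ in $Q$ which is geodesic outside a finite, possibly empty, set $\mathcal B_\gamma$ of \emph{bounce times}. At a bounce time $\gamma$ meets $\partial Q$ transversally, and the normal component of its velocity changes sign. A \emph{brake billiard trajectory} is a nonconstant path which obeys the same rule at interior times, and starts and ends orthogonally on $\partial Q$. Its endpoints do not count as bounces. Running through a brake trajectory back and forth gives a periodic one, called its \emph{double}. The infima of the lengths of periodic and brake trajectories are denoted by $\mu_P(Q)$ and $\mu_B(Q)$.

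\subsection{Short billiard trajectories}
Our starting point is the following result.

\begin{thm}[Irie {\cite[Theorem 1.4]{Ir3}}]\label{thm:Irie}
If $j\ge1$ and $H_j(Q,\partial Q;\Z)\ne0$, then $Q$ has a brake trajectory with at most $j-1$ bounces and length at most $2j\,r(Q)$, and a periodic trajectory with at most $j+1$ bounces and length at most $2(j+1)r(Q)$.
\end{thm}

For domains in $\R^n$, periodic trajectories with at most $n+1$ bounces were found by Benci and Giannoni \cite{BG}. Their length was bounded by volume in \cite{Vi}, by diameter in \cite{AM}, and by inradius in \cite{Ir1}. The constant $2(n+1)$ appears in \cite{AO} for convex bodies and in \cite{Ir2} for general domains. We know of no smaller constant for nonconvex domains in the literature, even in the plane. Our main result is the following. It assumes nothing about the shape of $\partial Q$.

\begin{thm}\label{thm:main}
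There are constants $B_j,P_j$ $(j\ge1)$ with the following property. If $Q$ has nonnegative sectional curvature and $H_j(Q,\partial Q;\Q)\ne0$, then $Q$ has
\begin{itemize}
\item a brake trajectory $\gamma$ with $\sharp\mathcal B_\gamma\le j-1$ and $\len(\gamma)\le B_j\,r(Q)$,
\item a periodic trajectory $\gamma$ with $\sharp\mathcal B_\gamma\le j+1$ and $\len(\gamma)\le P_j\,r(Q)$.
\end{itemize}
These constants satisfy:
\begin{enumerate}
\item[(i)] $B_j,P_j\le\sqrt2\,j+Cj/\sqrt{\log\log j}$ for $j\ge3$, where $C$ is absolute.
\item[(ii)] $B_2\le2\sqrt3$, $P_2\le3\sqrt3$ and $P_3\le8\sqrt6/3$.
\item[(iii)] $B_j,\ P_j-2\le2j-(4-2\sqrt3)\lfloor(j+1)/3\rfloor$ for all $j$.
\end{enumerate}
\end{thm}

By (iii), both lengths in Theorem \ref{thm:Irie} are improved for every $j\ge2$.

Here is the idea of the proof. As in \cite{Ir3}, we deform constant loops through short loops until they meet $\partial Q$. Over a small $j$-simplex, such a loop visits $j+1$ nearby boundary points, and the triangle inequality allows $2r(Q)$ for each step. One saves length by choosing the points and their order well, but the choices must agree on common faces. Section 2 expresses this agreement as a chain map. Section 3 constructs such maps in low degrees.

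Section 4 treats large $j$. The rough picture is that the vectors pointing to the boundary form clusters, whose centres have a common norm $a$. In units of $r(Q)$, a step between adjacent clusters costs about $\sqrt{2-2a^2}$, and any other step costs at most about $\sqrt{2+2a^2}$. With rational coefficients we can arrange that nearly every second step is of the first kind. The average cost is then at most about $\sqrt2$. The proof is completed in Section 5.

\subsection{Optimality}
Let $\kappa_n:=\sqrt{2(n+1)/n}$. This is the edge length of a regular $n$-simplex inscribed in the unit sphere. The following theorem is proved in Section 6.

\begin{thm}\label{thm:examples}
Let $n\ge1$ and $\ep>0$.
\begin{enumerate}
\item[(i)] Some smooth compact domain $Q\subset\R^n$ satisfies
\[
\mu_B(Q)\ge(n\kappa_n-\ep)r(Q),\qquad \mu_P(Q)\ge((n+1)\kappa_n-\ep)r(Q).
\]
\item[(ii)] Some Riemannian $n$-ball $Q$, with negative sectional curvature and strictly convex boundary, satisfies
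\[
\mu_B(Q)\ge(2n-\ep)r(Q),\qquad \mu_P(Q)\ge(2(n+1)-\ep)r(Q).
\]
\end{enumerate}
In both examples, brake trajectories of length at most $2n\,r(Q)$ have at least $n-1$ bounces, and periodic trajectories of length at most $2(n+1)r(Q)$ have at least $n+1$ bounces.
\end{thm}

Multiplying a $j$-dimensional example by a large flat torus gives examples in degree $j$ in every dimension $n\ge j$. Thus all four estimates in Theorem \ref{thm:Irie} are sharp for all $1\le j\le n$. This settles the sharpness issue raised in \cite[Remark 1.5]{Ir3}, and shows that Theorem \ref{thm:main} fails without the curvature assumption. The two theorems together give the following.

\begin{cor}\label{cor:sup}
The supremum of $\mu_P(Q)/r(Q)$ over smooth compact domains in $\R^n$ is
\[
3\sqrt3\quad(n=2),\qquad 8\sqrt6/3\quad(n=3),\qquad(\sqrt2+o(1))n\quad(n\to\infty).
\]
The supremum of $\mu_B(Q)/r(Q)$ is $2\sqrt3$ for $n=2$, and $(\sqrt2+o(1))n$ as $n\to\infty$. The same values hold for the class of all $n$-dimensional $Q$ with nonnegative sectional curvature.
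\end{cor}

\begin{rem}
It is natural to ask whether these suprema are exactly $(n+1)\kappa_n$ and $n\kappa_n$ for all $n$. We have not been able to decide this for $\mu_P$ when $n\ge4$, or for $\mu_B$ when $n\ge3$.
\end{rem}

Rotman \cite{Ro} proved that every point of a closed manifold $M$ with $\pi_j(M)\neq0$ is the base of a geodesic loop of length at most $2j\diam(M)$. Theorem \ref{thm:main} gives a smaller constant in the following situation.

\begin{cor}\label{cor:loop}
Let $M$ be a closed connected manifold of nonnegative sectional curvature with $H_j(M;\Q)\ne0$, $j\ge1$. Every $p\in M$ is the base of a nonconstant geodesic loop of length at most $B_j\diam(M)$.
\end{cor}

\subsection{Convex bodies}
For convex bodies, the inequality $\mu_P\le2\,\mathrm{width}$ and Steinhagen's theorem already give a bound of order $\sqrt n\,r(Q)$. Theorem \ref{thm:examples} (i) shows that this order does not extend to general domains. In Section 7 we find the exact constant.

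\begin{thm}\label{thm:convex}
The supremum of $\mu_P(Q)/r(Q)$ over convex bodies $Q\subset\R^n$ with smooth boundary is $2\sqrt3\,(n+1)/\sqrt{n+2}$.
\end{thm}

\section{Capacity and selections}

This section reduces Theorem \ref{thm:main} to a problem about finite sets of vectors. The precise statement is Proposition \ref{prop:reduction}.

\subsection{Setting}
Let $\Lambda$ and $\Omega$ be the spaces of $W^{1,2}$ paths and loops in $Q$, with energy $\mathcal E(\gamma)=\frac12\int_0^1|\dot\gamma|^2$. Let $\Lambda^a:=\{\mathcal E<a\}$, and let $\Lambda_\partial$ be the set of paths meeting $\partial Q$. For $\alpha\in H_j(Q,\partial Q;\Z)$, the \emph{capacity} $c^\Lambda(\alpha)$ is the infimum of all $c>0$ such that $\alpha$ is killed by the inclusion of constant paths
\[
(Q,\partial Q)\to(\Lambda^{c^2/2}\cup\Lambda_\partial,\ \Lambda_\partial).
\]
Using loops, one defines $c^\Omega(\alpha)$. We need the following existence result.

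\begin{lem}[{\cite[Lemma 5.4]{Ir3}}]\label{lem:spectral}
Let $\alpha\in H_j(Q,\partial Q;\Z)$ be nonzero. If $c^\Lambda(\alpha)$ is finite, it is the length of a brake trajectory with at most $j-1$ bounces. If $c^\Omega(\alpha)$ is finite, it is the length of a periodic trajectory with at most $j+1$ bounces.
\end{lem}

For a finite simplicial complex $K$, let $K^0$ be its vertex set and $C_*(K)$ its oriented chain complex over $\Q$. For a finite set $X$, let $W_k(X)$ be the $\Q$-vector space spanned by the \emph{words} $(v_0,\dots,v_k)$ with letters in $X$. Repetitions are allowed. The boundary of a word is the alternating sum of the words obtained by deleting one letter. We augment these complexes by the empty simplex and the empty word in degree $-1$. All chain maps are required to preserve this generator.

Let $\B$ be the closed unit ball of $\R^N$, with $N$ arbitrary. A \emph{labelling} is a map $X\to\B$, $v\mapsto x_v$. For a word $w=(v_0,\dots,v_k)$ we set
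\[
\ell(w):=\sum_{i=0}^{k-1}|x_{v_{i+1}}-x_{v_i}|,\qquad \ell^\circ(w):=\ell(w)+|x_{v_k}-x_{v_0}|.
\]
Deleting letters does not increase either quantity. The filtration of words by $\ell$ is the one used in blurred magnitude homology \cite{Ot,IX}.

\begin{defn}
A \emph{selection} on $K$ is a chain map $\phi:C_*(K)\to W_*(K^0)$ such that, for every simplex $\sigma$, the words occurring in $\phi(\sigma)$ use only vertices of $\sigma$.

A number $L$ is \emph{path-admissible in degree $j$}, with \emph{denominator} $D\in\Z_{>0}$, if the following holds. For every $K$ of dimension at most $j$ and every labelling of $K^0$, there is a selection $\phi$ such that $D\phi$ has integer coefficients, and $\ell(w)\le L$ whenever $w$ occurs in the image of a $j$-simplex. We define \emph{loop-admissible} numbers by using $\ell^\circ$ instead of $\ell$.
\end{defn}

\begin{prop}\label{prop:reduction}
Let $Q$ have nonnegative sectional curvature, and let $\alpha\in H_j(Q,\partial Q;\Z)$. If $L$ is path-admissible in degree $j$ with denominator $D$, then $c^\Lambda(D\alpha)\le L\,r(Q)$. If $L$ is loop-admissible, the same holds for $c^\Omega$.
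\end{prop}

\subsection{Proof of Proposition \ref{prop:reduction}}
Write $r:=r(Q)$, and embed the Euclidean vector bundle $TQ$ isometrically in a trivial bundle $Q\times\R^N$. The curvature assumption is used only in the next lemma. Its proof is a finite-time version of the construction of the gradient exponential map \cite[Section 3]{Pe}.

\begin{lem}\label{lem:Psi}
For any $\ep,\delta>0$ there is a continuous map $\Psi:Q\times\R^N\to Q$ such that, for every $y\in Q$:
\begin{enumerate}
\item[(i)] $\Psi(y,0)=y$, and $\dist(y,\Psi(y,x))\le\max\{d(y)-\delta,0\}$ for all $x$.
\item[(ii)] $\Psi(y,\cdot)$ is $(1+\ep)$-Lipschitz.
\item[(iii)] If $u\in T_yQ$ is the initial velocity of a shortest geodesic $[0,1]\to Q$ from $y$ to $\partial Q$, then $d(\Psi(y,u))\le\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi_y$ be the nearest point projection of $\R^N$ onto the closed ball of radius $\max\{d(y)-\delta,0\}$ about $0$ in $T_yQ$. It is $1$-Lipschitz and depends continuously on $y$. For a Euclidean domain, $\Psi(y,x):=y+\pi_yx$ already works.

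In general, extend $Q$ to a closed Riemannian manifold $\hat Q$, and set $f_y:=\frac12\dist_{\hat Q}(y,\cdot)^2$. Recall that $f$ is \emph{$\lambda$-concave} if $f(c(t))-\lambda t^2/2$ is concave along every unit speed geodesic $c$. All $f_y$ are $\lambda$-concave for a common $\lambda$. We use the following facts about the gradient flow $\Phi^t_y$ of $f_y$ \cite[Lemma 1.3.3 and Section 2.1]{Pe}.
\begin{enumerate}
\item[(a)] It is uniquely defined for $t\ge0$, and $\Phi_y^t$ is $e^{\lambda t}$-Lipschitz.
\item[(b)] $\Phi^t_y(z)$ is continuous in $(y,z)$.
\item[(c)] While the minimizing geodesics between two gradient curves lie in an open set where $f_y$ is $1$-concave, the distance between the curves grows at most by the factor $e^t$.
\end{enumerate}
Choose $T$ so large that every $\exp_y$ is $(1+\ep)$-Lipschitz on the ball of radius $e^{-T}r$. Define
\[
\Psi(y,x):=\Phi_y^T\bigl(\exp_y(e^{-T}\pi_yx)\bigr).
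\]
This is continuous by (b). Since $|\nabla f_y|\le\dist(y,\cdot)$, the flow $\Phi^t_y$ multiplies the distance to $y$ by at most $e^t$. This proves (i).

Minimizing geodesics from $y$ to points of the open ball of radius $d(y)$ stay in $Q$. By Hessian comparison, $f_y$ is therefore $1$-concave on this ball. The gradient curves used in the definition of $\Psi$ stay in a compact part of it. By (a), fact (c) applies up to time $T$ to any two of them which start close enough. So $\Psi(y,\cdot)$ is locally $(1+\ep)$-Lipschitz, which gives (ii).

Finally, along a minimizing geodesic from $y$, the flow sends $\exp_yv$ to $\exp_y(e^tv)$. Hence $\Psi(y,u)=\exp_y(\pi_yu)$, which gives (iii).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:reduction}}]
We treat paths. For loops, one closes up the polygons below and replaces $\ell$ by $\ell^\circ$.

Fix $\ep>0$. For small $\delta>0$, compressing a collar gives a smooth map $\psi:(Q,\partial Q)\to(Q,\partial Q)$, homotopic to the identity as a map of pairs, with $|d\psi|\le1+\ep$ and $\psi(\{d\le2\delta\})\subset\partial Q$. Take $\Psi$ from Lemma \ref{lem:Psi}. Choose a triangulation $K$ of $Q$ so fine that
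\[
\dist(\Psi(y,x),\Psi(y',x))\le\delta
\]
whenever $|x|\le r$ and $y,y'$ lie in a common simplex. For each vertex $v$ choose $u_v\in T_vQ$ as in Lemma \ref{lem:Psi} (iii), and label $v$ by $x_v:=u_v/r$. Then
\begin{equation}\label{eq:hit}
\psi(\Psi(y,rx_v))\in\partial Q\quad\text{if $y$ and $v$ lie in a common simplex.}
\end{equation}

Let $\zeta$ be a relative simplicial cycle representing $\alpha$. Let $\phi$ be a selection on the $j$-skeleton of $K$, given by the admissibility of $L$. Form the finite $\Delta$-complex $Y$ whose simplices are the words occurring in $\phi(\zeta)$ and their subwords. All these words satisfy $\ell\le L$. Let $Y'\subset Y$ consist of the words whose letters span a simplex in $\partial Q$. There is an obvious simplexwise affine map $f:(Y,Y')\to(Q,\partial Q)$. By the acyclic carrier theorem, $f_*[D\phi(\zeta)]=D\alpha$.

Let $p\in Y$ have barycentric coordinates $(t_0,\dots,t_k)$ in the word $w=(v_0,\dots,v_k)$. Let $g_p:[0,1)\to\B$ be the step function with values $x_{v_0},\dots,x_{v_k}$ on consecutive intervals of lengths $t_0,\dots,t_k$. It does not depend on the choice of $w$, and it is $L^1$-continuous in $p$. Put $h:=1/(2j+2)$ and
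\[
q_i(p):=\frac1h\int_0^hg_p(ih+u)\,du\qquad(0\le i\le2j+1).
\]
For each $u$, the polygon with vertices $g_p(u),g_p(h+u),\dots$ has length at most $\ell(w)$. By convexity of the norm, the polygon with vertices $q_i(p)$ has length at most $L$. Moreover, some barycentric coordinate is at least $2h$. Hence some $q_i(p)$ equals $x_v$ for a letter $v$ of $w$.

Divide each side of this polygon into $A$ equal parts. For $s\in[0,1]$, apply the map $z\mapsto\Psi(f(p),srz)$ to the division points. Their images either all coincide or all lie in $\{d\ge\delta\}$. If $A$ is large, independently of $p$ and $s$, consecutive images are therefore joined by unique short geodesics in $Q$. The lengths $l_i$ of these geodesics have sum at most $(1+\ep)Lr$.

Traverse the geodesics in times proportional to $l_i+\theta$, where $\theta$ is $\ep$ divided by their number. Then compose with $\psi$. We obtain a continuous map $F:Y\times[0,1]\to\Lambda$ with
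\[
2\mathcal E(F(p,s))\le(1+\ep)^2\bigl((1+\ep)Lr+\ep\bigr)^2.
\]
The path $F(p,0)$ is constant at $\psi(f(p))$. If $p\in Y'$, then $F(p,s)$ is a constant path in $\partial Q$. By \eqref{eq:hit}, $F(p,1)\in\Lambda_\partial$ for every $p$. So $F$ is a homotopy of pairs from $\psi\circ f$ to a map into $\Lambda_\partial$. Thus $c^\Lambda(D\alpha)\le(1+\ep)((1+\ep)Lr+\ep)$, and we let $\ep\to0$.
\end{proof}

\section{Selections in low degrees}

The aim of this section is Proposition \ref{prop:low}. We begin with two operations which will also be used in Section 4.

The barycentric subdivision $K'$ has the simplices of $K$ as vertices, and their flags as simplices. The chain map $\sd:C_*(K)\to C_*(K')$ sends a $k$-simplex to the signed sum of its \emph{full flags} $\tau_0\subset\dots\subset\tau_k$, where $\dim\tau_i=i$.

Next, suppose that the vertex set of a complex $J$ is partitioned into classes, which span full subcomplexes $J_1,\dots,J_p$. Let $\phi_i:C_*(J_i)\to W_*(X)$ be chain maps. Up to sign, every oriented simplex of $J$ is a join $\sigma_1*\dots*\sigma_p$ of possibly empty simplices $\sigma_i$ of $J_i$. We define the \emph{concatenation} of the $\phi_i$ by
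\[
\sigma_1*\dots*\sigma_p\mapsto\phi_1(\sigma_1)\cdots\phi_p(\sigma_p),
\]
where words are multiplied by juxtaposition. This is a chain map, because join and juxtaposition obey the same Leibniz rule.

\begin{prop}\label{prop:low}
\begin{enumerate}
\item[(i)] In degree $2$, the number $2\sqrt3$ is path-admissible and $3\sqrt3$ is loop-admissible. In degree $3$, the number $8\sqrt6/3$ is loop-admissible.
\item[(ii)] In degree $j$, the number $L:=2j-(4-2\sqrt3)\lfloor(j+1)/3\rfloor$ is path-admissible, and $L+2$ is loop-admissible.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Any $x_0,\dots,x_k\in\B$ satisfy $\sum_{i<l}|x_i-x_l|^2\le(k+1)^2$. So their mean pairwise distance is at most $\kappa_k$. Hence a triangle in $\B$ has perimeter at most $3\sqrt3$, and its two shorter sides have total length at most $2\sqrt3$. By averaging over orders, any four points of $\B$ lie on a closed polygon of length at most $4\kappa_3=8\sqrt6/3$.

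The reversal $\rho(v_0,\dots,v_k):=(-1)^{k(k+1)/2}(v_k,\dots,v_0)$ is a chain map. So is $\Pi:=(1+\rho)/2$, and
\[
\Pi(b,a)=-\Pi(a,b),\qquad\Pi(c,b,a)=-\Pi(a,b,c),\qquad\Pi(a,b,a)=0.
\]
Set $\phi[a]:=(a)$ and $\phi[a,b]:=\Pi(a,b)$. For each triangle, fix an order $a,b,c$ of its vertices in which $|x_a-x_c|$ is a longest side, and set $\phi[a,b,c]:=\Pi(a,b,c)$. This is a selection on the $2$-skeleton with denominator $2$. It proves the claims in degree $2$.

For any three letters,
\[
\partial\,\Pi(a,b,c,a)=\Pi(b,c,a)-\Pi(a,b,c).
\]
Rotations and reversal generate all permutations of three letters. So for any order $a,b,c$ of the vertices of a triangle, $\phi[a,b,c]-\Pi(a,b,c)$ is the boundary of an integer combination of chains $\Pi(a',b',c',a')$ in these vertices. The words in such chains satisfy $\ell^\circ\le3\sqrt3$.

Now order the vertices of each tetrahedron so that $\ell^\circ(a,b,c,d)\le8\sqrt6/3$. Applying the last observation to its four faces gives
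\[
\phi\,\partial[a,b,c,d]=\partial\bigl(\Pi(a,b,c,d)+\beta\bigr),
\]
where $\beta$ is an integer combination of chains of the above form. Set $\phi[a,b,c,d]:=\Pi(a,b,c,d)+\beta$. Since $3\sqrt3<8\sqrt6/3$, this proves the claim in degree $3$.

(ii) For each simplex $\tau$ of $K$ choose a vertex $v(\tau)\in\tau$, and label the vertex $\tau$ of $K'$ by $x_{v(\tau)}$. Partition the vertices of $K'$ according to $\lfloor\dim\tau/3\rfloor$. Each class spans a complex of dimension at most $2$, on which we use the selection from (i). Concatenate these maps, precompose with $\sd$, and replace every letter $\tau$ by $v(\tau)$. The result is a selection on $K$ with denominator $2^{j+1}$.

Each word in the image of a $j$-simplex contains $\lfloor(j+1)/3\rfloor$ disjoint blocks of three consecutive letters with $\ell\le2\sqrt3$. Every other step, including the closing one, has length at most $2$.
\end{proof}

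\section{Selections in high degrees}

Fix an even integer $m\ge10$, and put $\ep:=1/m$. Define
\[
M_0:=2,\qquad R_i:=4^mM_i,\qquad M_{i+1}:=M_iR_i,\qquad T:=(m^2+1)M_{m^2}^2.
\]
Since $R_i=(2\cdot4^m)^{2^i}$, we have $\log\log T=O(m^2)$. This section is devoted to the following proposition.

\begin{prop}\label{prop:high}
For every $j$, the number $(\sqrt2\,m+10)(j/m+T)$ is loop-admissible, hence also path-admissible, in degree $j$.
\end{prop}

\subsection{The type of a finite set}
Put $a_i:=i\ep^2$. An \emph{$i$-cap} is a set
\[
H_i(e):=\{z\in\B\mid\ip ze\ge a_i\},\qquad|e|=1.
\]
Let $F\subset\B$ be finite and nonempty. Its \emph{level} $i(F)$ is the largest $i$ such that $F$ can be covered by $M_i$ or fewer $i$-caps. Two $0$-caps cover $\B$, and $i$-caps are empty for $i>m^2$. So $0\le i(F)\le m^2$. This choice of scale is a stopping argument of the kind used in regularity lemmas.

Write $i=i(F)$ and $a=a_i$. A unit vector $e$ is \emph{rich} for $F$ if $F\cap H_i(e)$ cannot be covered by $R_i$ or fewer $(i+1)$-caps. Call unit vectors $e,e'$ \emph{adjacent} if $a|e-e'|<6\ep$. The rich vectors then form a graph $E(F)$, possibly infinite. Let $c(F)$ be its number of components. Let $\nu(F)$ be the largest size of an \emph{independent} set, that is, a set of pairwise nonadjacent vertices. The \emph{type} of $F$ is
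\[
\bigl(-i(F),\ \nu(F),\ -c(F)\bigr).
\]
We order types lexicographically.

\begin{lem}\label{lem:type}
\begin{enumerate}
\item[(i)] $1\le c(F)\le\nu(F)\le M_i$. In particular there are at most $T$ types. Any two vertices in one component of $E(F)$ are joined by a path with at most $2M_i$ vertices.
\item[(ii)] If $F\subset F'$, the type of $F$ is at most that of $F'$.
\item[(iii)] If $F\subset F'$ have the same type, then $E(F)\subset E(F')$, and this inclusion induces a bijection on components. If $Z\subset E(F)$ is independent of size $\nu(F)$, every vertex of $E(F')$ is adjacent to an element of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Cover $F$ by caps $H_i(e_k)$, $1\le k\le M_i$. If no $e_k$ were rich, $F$ could be covered by $M_iR_i=M_{i+1}$ $(i+1)$-caps, contrary to the definition of the level. So $E(F)\ne\emptyset$.

We claim that $H_i(e)\cap H_i(e')$ lies in one $(i+1)$-cap if $a|e-e'|\ge3\ep$. In this case $0<a\le1$. If $e'=-e$, the intersection is empty. Otherwise each of its points $z$ satisfies
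\[
\frac{\ip z{e+e'}}{|e+e'|}\ge\frac a{\sqrt{1-|e-e'|^2/4}}\ge a+\frac{a|e-e'|^2}8\ge a+\ep^2,
\]
which proves the claim.

Since $R_i\ge M_i$, it follows that every rich $e$ satisfies $a|e-e_k|<3\ep$ for some $k$. Two rich vectors with the same $k$ are adjacent. Hence $\nu(F)\le M_i$. Vertices in distinct components form an independent set, and so do the alternate vertices of a shortest path. This proves (i).

(ii), (iii) Clearly $i(F')\le i(F)$. If the levels agree, $E(F)$ is an induced subgraph of $E(F')$, so $\nu(F)\le\nu(F')$. If these numbers also agree, $Z$ is a maximal independent set in $E(F')$. Every vertex of $E(F')$ is then adjacent to an element of $Z$. Thus the map on components is onto, and $c(F')\le c(F)$. The map is bijective when equality holds.
\end{proof}

\begin{lem}\label{lem:choice}
Let $e$ be rich for $F$, and let $U\subset\B$ have at most $R_i$ elements. Then some $z\in F\cap H_i(e)$ satisfies $\ip{z-ae}u\ge-2\ep$ for all $u\in U$.
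\end{lem}

\begin{proof}
Fix $u\in U$ and put $v:=e-\ep u$. Then $0<|v|\le3/2$, and
\[
|v|\le\tfrac12(1+|v|^2)\le1-\ep\ip eu+\ep^2/2.
\]
If $z\in H_i(e)$ and $\ip{z-ae}u<-2\ep$, then
\[
\ip zv>a-a\ep\ip eu+2\ep^2\ge a|v|+\tfrac32\ep^2\ge(a+\ep^2)|v|.
\]
So the points excluded by $u$ lie in the single cap $H_{i+1}(v/|v|)$. Since $e$ is rich, these caps do not cover $F\cap H_i(e)$.
\end{proof}

\subsection{Simplices of one type}
Let $K$ be a labelled complex. For a simplex $\tau$, let $F_\tau$ be the set of labels of its vertices. Partition the simplices of $K$, which are the vertices of $K'$, into \emph{classes}. Two simplices are in the same class if their sets $F_\tau$ have the same type and their values $\lfloor\dim\tau/m\rfloor$ agree.

Fix one class, with type $(-i,\nu,-c)$, and put $a:=a_i$. Let $J\subset K'$ be the full subcomplex which it spans. Note that $\dim J\le m-1$. The next lemma is the main step.

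\begin{lem}\label{lem:class}
There is a chain map $\phi_J:C_*(J)\to W_*(K^0)$, with $c\phi_J$ integral, which has the following property. Every word occurring in the image of a flag $\tau_0\subset\dots\subset\tau_k$ uses only vertices of $\tau_k$, and satisfies $\ell\le\sqrt2\,m+8$.
\end{lem}

\begin{proof}
\emph{Step 1: transfer.}
Consider the pairs $(\tau,A)$, where $\tau$ is in our class and $A$ is a component of $E(F_\tau)$. Order them by inclusion in both entries. Let $\tilde J$ be the complex of chains in this ordered set. By Lemma \ref{lem:type} (iii), $\tilde J\to J$ is a $c$-sheeted covering. Sending a simplex to the average of its $c$ lifts is a chain map $C_*(J)\to C_*(\tilde J)$. It therefore suffices to construct an integral chain map on $\tilde J$ with the corresponding property.

For a simplex $\lambda$ of $\tilde J$, denote its greatest element by $(\tau_\lambda,A_\lambda)$. If $\lambda\subset\lambda'$, then $\tau_\lambda\subset\tau_{\lambda'}$ and $A_\lambda\subset A_{\lambda'}$. Choose $e_\lambda\in A_\lambda$, and an independent set $Z_\lambda\subset E(F_{\tau_\lambda})$ of size $\nu$.

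\emph{Step 2: nodes.}
We introduce finitely many \emph{nodes}. Each node has an \emph{owner} $\lambda$, which is a simplex of $\tilde J$, and a \emph{direction} in $A_\lambda$. Every $\lambda$ owns a \emph{principal} node with direction $e_\lambda$.

Let $\lambda'$ have odd dimension, and let $\lambda$ be a facet of it. Both $e_\lambda$ and $e_{\lambda'}$ lie in $A_{\lambda'}$. By Lemma \ref{lem:type} (i), we can join the principal node of $\lambda$ to that of $\lambda'$ by a \emph{string} of nodes whose consecutive directions are adjacent. We do so with at most $2M_i$ new nodes, all owned by $\lambda'$.

Each simplex owns at most $1+2mM_i$ nodes, and has fewer than $2^m$ nonempty faces, itself included.

\emph{Step 3: letters.}
List the nodes in order of nondecreasing dimension of their owners. We assign a letter to each node in turn. Suppose that the current node has owner $\lambda$ and direction $e$. Let $U$ consist of the vectors in $aZ_\lambda$ and the labels of the letters already assigned to nodes owned by faces of $\lambda$. Then
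\[
\sharp U\le M_i+2^m(1+2mM_i)\le R_i.
\]
By Lemma \ref{lem:choice}, we can assign to the node a vertex of $\tau_\lambda$ whose label $z$ satisfies
\begin{equation}\label{eq:good}
z\in H_i(e),\qquad\ip{z-ae}u\ge-2\ep\quad(u\in U).
\end{equation}
Note that $|z-ae|^2\le1-a^2\le1$.

Consider two distinct nodes with owners $\lambda\subset\lambda'$, directions $e,e'$ and labels $z,z'$. We may assume that the second is listed later. By Lemma \ref{lem:type} (iii), some $e''\in Z_\lambda$ is adjacent to $e'$. Apply \eqref{eq:good} to the second node with $u=z$, and to the first with $u=ae''$. This gives
\begin{align*}
\ip z{z'}&\ge\ip z{ae'}-2\ep\\
&=a^2\ip e{e'}+\ip{z-ae}{ae''}+\ip{z-ae}{a(e'-e'')}-2\ep\\
&\ge a^2\ip e{e'}-10\ep.
\end{align*}
Hence in all cases
\[
|z-z'|\le s_+:=\sqrt{2+2a^2+20\ep}.
\]
If $e$ and $e'$ are adjacent, then $2a^2\ip e{e'}\ge2a^2-36\ep^2$. Since $\ep\le1/10$, in this case
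\[
|z-z'|\le s_-:=\sqrt{2-2a^2+24\ep}.
\]
The parameter $a$ cancels when we add the squares, so
\begin{equation}\label{eq:average}
s_++s_-\le\sqrt{2(s_+^2+s_-^2)}=\sqrt{8+88\ep}\le2\sqrt2+16\ep.
\end{equation}

\emph{Step 4: the chain map.}
Partition the vertices $\lambda$ of the barycentric subdivision $\tilde J'$ according to $\lfloor\dim\lambda/2\rfloor$. There are at most $m/2$ parts. Each spans a graph, whose edges are the pairs $\lambda\subset\lambda'$ of Step 2. Send a vertex $\lambda$ to the letter of its principal node. Send an edge $[\lambda,\lambda']$ to the sum of the two-letter words formed by consecutive nodes of its string. This defines a chain map on each graph. Concatenate these maps and precompose with $\sd$.

A word in the image of a simplex $\lambda$ consists of at most $m/2$ pieces, each with one or two letters. Its letters come from nodes whose owners lie in a single flag of faces of $\lambda$. So they are vertices of $\tau_\lambda$, and Step 3 applies to them. Steps within a piece have length at most $s_-$, and steps between pieces have length at most $s_+$. By \eqref{eq:average}, the word satisfies $\ell\le\frac m2(s_++s_-)\le\sqrt2\,m+8$.
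\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:high}}]
Let $\dim K\le j$. Concatenate the maps $\phi_J$ over all classes, in any fixed order, and precompose with $\sd$. The result is a selection on $K$ with denominator $(M_{m^2}!)^{j+1}$.

Along a full flag of a $j$-simplex, the type changes at most $T-1$ times, by Lemma \ref{lem:type} (i), (ii). The number $\lfloor\dim\tau/m\rfloor$ changes at most $j/m$ times. So the flag meets at most $j/m+T$ classes. Each class contributes to $\ell^\circ$ a subword of length at most $\sqrt2\,m+8$, and one connecting step of length at most $2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Choose $\alpha\in H_j(Q,\partial Q;\Z)$ of infinite order. Then $D\alpha\ne0$ for every $D\ge1$. By Proposition \ref{prop:reduction} and Lemma \ref{lem:spectral}, any path-admissible number can serve as $B_j$, and any loop-admissible number as $P_j$. Proposition \ref{prop:low} gives (ii) and (iii).

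For large $j$, let $m$ be an even integer nearest to $c_0\sqrt{\log\log j}$, where $c_0>0$ is a small absolute constant. Since $\log\log T=O(m^2)$, we have $(\sqrt2\,m+10)T\le\sqrt j$. Proposition \ref{prop:high} then gives the constant $\sqrt2\,j+10j/m+\sqrt j$. This proves (i) for large $j$. The remaining values of $j$ follow from (iii) after enlarging $C$. For each $j$ we take the smallest of the constants obtained.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:sup}}]
If $Q$ is orientable, apply Theorem \ref{thm:main} with $j=n$. Otherwise apply it to the orientation cover. This has the same inradius, and its trajectories project to trajectories of the same length. The lower bounds come from Theorem \ref{thm:examples} (i), since $2\kappa_2=2\sqrt3$, $3\kappa_2=3\sqrt3$, $4\kappa_3=8\sqrt6/3$ and $\kappa_n>\sqrt2$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:loop}}]
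We follow \cite[Section 5.3]{Ir3}. Let $Q_\ep$ be the complement of the open ball of small radius $\ep$ about $p$. Then $H_j(Q_\ep,\partial Q_\ep;\Q)\ne0$ and $r(Q_\ep)\le\diam(M)$. Take the brake trajectory given by Theorem \ref{thm:main}, and stop it at its first return to $\partial Q_\ep$. This geodesic has length at most $B_j\diam(M)$. It starts radially, so its length is at least the injectivity radius minus $\ep$. As $\ep\to0$, a subsequence converges to the required loop.
\end{proof}

\section{Examples}

We now prove Theorem \ref{thm:examples}. Let $e_0,\dots,e_n\in\R^n$ be unit vectors with $\ip{e_k}{e_l}=-1/n$ for $k\ne l$. Put $\xi_k(x):=\ip x{e_k}$ and $\omega:=(n+1)/n$. Then $\sum_k\xi_k=0$ and $|e_k-e_l|^2=2\omega=\kappa_n^2$.

Each example depends on a parameter $t\to\infty$, and $o(1)$ is uniform over the trajectories considered. We will verify the following property, with $\kappa=\kappa_n$ in case (i) and $\kappa=2$ in case (ii).
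\begin{itemize}
\item[$(*)$] Every periodic trajectory of length at most $4n\,r(Q)$ has bounce points $y_0,\dots,y_n$ such that any of its arcs from $y_k$ to $y_l$, $k\ne l$, has length at least $(\kappa-o(1))r(Q)$.
\end{itemize}
This implies the theorem. Indeed, such a periodic trajectory contains $n+1$ arcs of this kind with disjoint interiors. A brake trajectory of length at most $2n\,r(Q)$ contains $n$ of them, by $(*)$ applied to its double. The points $y_k$ are distinct, which gives the bounce counts. Longer trajectories satisfy the length bounds trivially, since $\kappa\le2$.

\subsection{A Euclidean domain}
Define
\[
G_l:=\frac{e^{\xi_l-t\omega}}{\sum_{i\ne l}e^{t(\xi_i-\xi_l)}},\qquad G:=\sum_{l=0}^nG_l.
\]
Since $G\ge e^{\max_l\xi_l-t\omega}/n$, the function $G$ is proper. For large $t$ we have $G(0)<1$. Choose a regular value $b\in[1,2]$, and let $Q$ be the component of $\{G\le b\}$ containing $0$.

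Given $x\in Q$, choose $l$ with $\xi_l(x)$ maximal. For $s\ge0$ we have $G_l(x+se_l)\ge e^{t\omega(s-1)}/n$. Hence $r(Q)\le1+o(1)$.

We have $\nabla\log G_l=e_l+t\sum_{i\ne l}w_{li}(e_l-e_i)$, where the weights $w_{li}$ are positive and sum to $1$. The inner product of this vector with $e_k$ is $1+t\omega$ if $k=l$, and at most $-1/n$ otherwise. Thus
\[
\ip{\nabla G}{e_k}\le\omega(1+t)G_k-G/n.
\]

Let $\gamma$ be a periodic trajectory of length at most $4n\,r(Q)\le8n$. It has at least one bounce. The jumps of $\dot\gamma$ are negative multiples of $\nabla G$, and their sum is zero. So for each $k$ there is a bounce point $y_k$ with $\ip{\nabla G}{e_k}\ge0$. At this point $G_k\ge1/((n+1)(1+t))$, and therefore
\begin{equation}\label{eq:gap}
t(\xi_k-\xi_i)\ge t\omega-\xi_k-\log\bigl((n+1)(1+t)\bigr)\qquad(i\ne k).
\end{equation}

For large $t$ this gives $(t+1)\xi_k\ge t\xi_i$ at $y_k$. Summing over $i\ne k$, we get $\xi_k(y_k)\ge0$. Thus all $\xi_k$ are at least $-8n$ along $\gamma$. Since their sum is zero, they are also at most $8n^2$. Now \eqref{eq:gap} gives $(\xi_k-\xi_i)(y_k)\ge\omega-o(1)$. For $k\ne l$ we conclude that
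\[
\kappa_n|y_k-y_l|\ge\ip{y_k-y_l}{e_k-e_l}\ge2\omega-o(1)=\kappa_n^2-o(1).
\]
This proves $(*)$ in case (i).

\subsection{A negatively curved ball}
Put $\theta:=t^{-1/2}$ and $\lambda:=\sqrt{1-\theta^2}$. Define
\[
u:=\frac1t\log\sum_{k=0}^ne^{t\xi_k},\qquad g:=|dx|^2-\lambda^2du^2,\qquad Q:=\{u\le1\}.
\]
The Euclidean Hessian $\nabla^2u$ is positive definite, and $u\ge\max_k\xi_k$. So $Q$ is a smooth closed ball for large $t$. The Euclidean gradient of $u$ is $p=\sum_kw_ke_k$, where $w_k:=e^{t(\xi_k-u)}$ and $\sum_kw_k=1$. We have
\[
\ip p{e_k}=\omega w_k-1/n,\qquad1-|p|^2=\omega\Bigl(1-\sum_kw_k^2\Bigr).
\]
In particular $g\ge\theta^2|dx|^2$.

The metric $g$ is induced on the graph of $\lambda u$ in Minkowski space. This graph is spacelike and strictly convex, so $g$ has negative sectional curvature by the Gauss equation. Its geodesics satisfy
\begin{equation}\label{eq:geodesic}
\ddot x=\lambda^2\eta\,p,\qquad\ddot u=\eta,\qquad\text{where }\eta:=\frac{\nabla^2u(\dot x,\dot x)}{1-\lambda^2|p|^2}>0.
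\end{equation}
Hence $\partial Q$ is strictly convex, and there are no closed geodesics. The outer $g$-normal of $\partial Q$ is a positive multiple of $p$.

\emph{The inradius.}
Given $x\in Q$, choose $l$ with $\xi_l(x)$ maximal. The ray $x+se_l$ meets $\partial Q$ at some $s\le1$. Along it, $1-w_l\le ne^{-ts}$. So its squared speed is
\[
1-\lambda^2\ip p{e_l}^2\le\theta^2+2\omega(1-w_l)\le\theta^2+2(n+1)e^{-ts}.
\]
Integration gives $r(Q)\le\theta+O(1/t)=(1+o(1))\theta$.

\emph{The bounce points.}
Let $\gamma$ be a periodic trajectory of length at most $4n\,r(Q)\le8n\theta$. Set $f_k:=u+n\xi_k/\lambda^2$. By \eqref{eq:geodesic}, $\ddot f_k=(n+1)\eta w_k>0$ between bounces. At a bounce, $\dot f_k$ jumps by a negative multiple of
\[
df_k(p)=|p|^2+\frac{(n+1)w_k-1}{\lambda^2}.
\]
Since $\gamma$ is periodic, there is a bounce point $y_k$ with $df_k(p)\ge0$. At this point $(n+1)w_k\ge1-\lambda^2|p|^2\ge1/t$ and $u=1$. Therefore
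\begin{equation}\label{eq:face}
\xi_k(y_k)\ge1-o(1).
\end{equation}

\emph{The arcs between them.}
Let $\xi^{(2)}$ be the second largest of $\xi_0,\dots,\xi_n$, counted with multiplicity. Put $h_i:=\max\{\xi^{(2)}-\xi_i,0\}$. We claim that $h_i$ is $\sqrt6$-Lipschitz for $g$.

Consider a closed region where $\xi_l$ is largest and $\xi_k$ is second. There $h_l=0$, and $h_i=\xi_k-\xi_i$ for $i\ne l$. Moreover $|w_k-w_i|\le1-w_l$ for such $i$, and $1-\lambda^2|p|^2\ge\omega(1-w_l)$. Hence
\[
|dh_i|_g^2=|e_k-e_i|^2+\frac{\lambda^2\omega^2(w_k-w_i)^2}{1-\lambda^2|p|^2}\le3\omega\le6,
\]
which proves the claim.

By \eqref{eq:face} and $\xi^{(2)}\le1$, we have $h_k(y_k)=o(1)$. Since $\gamma$ has length $o(1)$, all $h_i$ are $o(1)$ along $\gamma$. Using $\sum_i\xi_i=0$, we deduce two facts. First, $\xi_k$ is the unique largest coordinate at $y_k$, since otherwise all coordinates would be at least $1-o(1)$ there. Second, at any point of $\gamma$ where the largest coordinate is attained twice, all coordinates are $o(1)$.

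An arc from $y_k$ to $y_l$ must contain a point of the second kind. By \eqref{eq:face}, its Euclidean length is at least $2-o(1)$. So its $g$-length is at least $(2-o(1))\theta\ge(2-o(1))r(Q)$. This proves $(*)$ in case (ii), and completes the proof of Theorem \ref{thm:examples}.

\section{Convex bodies}

We use a theorem of D.~Bezdek and K.~Bezdek \cite{BB}; see also \cite[Corollary 6.4]{Ir3}. It states that, for a convex body $Q$ with smooth boundary, $\mu_P(Q)$ is the least length of a closed polygon which cannot be translated into the interior of $Q$. Related calculations for simplices appear in \cite{ABKS,BR}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:convex}}]
Centre a largest inscribed ball at $0$, and let $r$ be its radius. By Carath\'eodory's theorem, there are unit vectors $u_1,\dots,u_m$ and weights $\lambda_k>0$, with $2\le m\le n+1$, such that
\[
Q\subset\bigcap_k\{\ip x{u_k}\le r\},\qquad\sum_k\lambda_ku_k=0,\qquad\sum_k\lambda_k=1.
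\]
Take indices modulo $m$. Define $v_k$ by $v_k-v_{k-1}=\lambda_ku_k$ and $\sum_kv_k=0$, and put $S:=\sum_k|v_k|^2$. For any closed polygon $(q_k)$,
\begin{equation}\label{eq:parts}
\sum_k\lambda_k\ip{u_k}{q_k}=\sum_k\ip{v_k}{q_k-q_{k+1}}.
\end{equation}
Choose the polygon with $q_k-q_{k+1}=rv_k/S$. Then \eqref{eq:parts} equals $r$ for all its translates, so none of them lies in the interior of $Q$. Hence $\mu_P(Q)\le r\sqrt{m/S}$.

Now order the vectors $\lambda_ku_k$ at random. Since their sum is zero, the mean of $|v_{k+h}-v_k|^2$ is $\frac{h(m-h)}{m(m-1)}\sum_i\lambda_i^2$. As $S=\frac1{2m}\sum_k\sum_{h=1}^{m-1}|v_{k+h}-v_k|^2$, the mean of $S$ is
\[
\frac{m+1}{12}\sum_i\lambda_i^2\ge\frac{m+1}{12m}.
\]
So $\mu_P(Q)\le rm\sqrt{12/(m+1)}$. This is increasing in $m$, which gives the upper bound.

For sharpness, let $m=n+1$ and $\Delta:=\{\max_k\xi_k\le1\}$, with $\xi_k$ as in Section 6. Take the $e_k$ as the $u_k$, with $\lambda_k=1/m$. By symmetry, $|v_k|^2=(m+1)/(12m^2)$ for every $k$ and every order.

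If a closed polygon $\gamma$ cannot be translated into the interior of $\Delta$, then $\frac1m\sum_k\max_\gamma\xi_k\ge1$. Choose points of $\gamma$ attaining these maxima, and index them in their cyclic order. Then \eqref{eq:parts} gives $\len(\gamma)\ge m\sqrt{12/(m+1)}$. So this number bounds $\mu_P(Q)$ from below for every smooth convex $Q\supset\Delta$. Such bodies have inradius arbitrarily close to $1$.
\end{proof}

\end{document}
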